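\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dto}{\overset{\rm d}{\to}}

\begin{document}

\title{\bf\Large A Short Proof of the Mean-Field Limit\\
for Nearly Unstable Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szymanski and Xu proved that a mean-field system of $n$ nearly unstable Hawkes
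processes has three limiting regimes, each driven by a solution of an affine
stochastic Volterra equation. We give a short proof of this result, including
the convergence of the empirical measures and the multivariate scaling limit on
which it rests. On the time scale of their common compensator, the particles
are exactly i.i.d.\ Poisson processes. One law of large numbers then handles
the three regimes together, while the compensator itself is controlled by a
first moment and a pathwise argument. The uniform $L^2$ bound on the resolvents
is not needed: it suffices that their vague limit has no atoms.
\end{abstract}

\medskip
\noindent\textbf{\textit{MSC2020 subject classifications.}}
Primary 60F17, 60G55; secondary 60G09, 60G57, 60H20.

\section{Introduction}

\subsection{Motivation}

Let $\mu\in\R_+^d$ and $\phi\in L^1_{\rm loc}(\R_+;\R_+^{d\times d})$. A Hawkes
process \cite{Hawkes} with \textsl{background rate} $\mu$ and \textsl{kernel}
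$\phi$ is a vector $N=(N_1,\dots,N_d)$ of counting processes without common
jumps whose intensity is
\begin{equation}\label{eq.intensity}
 \lambda(t)=\mu+\int_{(0,t)}\phi(t-s)\,dN(s),\quad t\ge0 .
\end{equation}
When the spectral radius of $\int_0^\infty\phi(t)\,dt$ is less than one, $N$
satisfies a law of large numbers with a deterministic limit \cite{BDHM}.
Jaisson and Rosenbaum discovered that random limits appear when this radius
tends to one. They found an integrated Cox--Ingersoll--Ross process for
light-tailed kernels \cite{JR15} and an integrated rough diffusion for
heavy-tailed ones \cite{JR16}. Limit kernels that are not locally square
integrable were considered in \cite{AJ,JuR}. Xu \cite{Xu} then allowed measure
kernels and proved uniqueness of the limit, using the $S$-topology and
Riccati--Volterra equations.

A second line of work lets the number of components grow. For $n$ particles
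interacting through a fixed kernel divided by $n$, Delattre, Fournier and
Hoffmann \cite{DFH} showed that the particles converge to independent Poisson
processes with a deterministic intensity. Szymanski and Xu \cite{SX} combined
the two asymptotics. If $\beta_n$ measures the distance to instability, the
particles synchronize, become conditionally independent Poisson processes, or
die out, according to whether $n\beta_n^2$ tends to zero, to a positive
constant, or to infinity.

The proof in \cite{SX} obtains the limit of the total count from second moment
estimates, Kolmogorov's criterion and martingale representation. It then gives
a separate argument for each regime. The intermediate one requires an auxiliary
particle system, a comparison principle and coupling estimates. The empirical
measures are treated last, by the method of moments.

\subsection{Main results and organization of the paper}

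We reprove the three limit theorems of \cite{SX} without any of these steps.
The starting point is to write each counting process as a unit Poisson process
evaluated at its compensator, which we call its \textsl{clock}. Two
observations then suffice.
\begin{itemize}
\item The rescaled clock of the total count is monotone and has bounded mean,
so it converges off a countable set along a subsequence. It also solves a
convolution equation, and an atomless limit kernel ignores countable sets. This
gives uniform convergence and the limit equation at once.
\item All particles have the same clock, and the Poisson processes driving them
are i.i.d. The clock depends on these processes, but it does so symmetrically.
The law of large numbers therefore gives both the limit of the empirical
measure and the asymptotic independence between the clock and any finite number
of the driving processes.
\end{itemize}
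The three regimes are simply the three possible limits of one rescaled Poisson
process.

The theorems are due to Szymanski and Xu, and so is the idea of reducing the
system to its total count. The resolvent identity \eqref{eq.volterra} is that
of \cite{BDHM,JR15,JR16}. The time change theorem is Meyer's \cite{Meyer}, and
its use for limit theorems is developed in \cite{EK}. It was applied to
mean-field Hawkes processes with a fixed kernel in \cite{PRS}. Time change
equations were used to study limits of branching processes in \cite{CPU} and of
continuous Volterra processes in \cite{AAS}. Lemma~\ref{lem.sym} adapts the
classical link between chaos and the law of large numbers
\cite[Proposition~2.2]{Sznitman}, and Lemma~\ref{lem.comp} is a variant of the
continuity results of \cite{Whitt}. Our contribution is the short proof
obtained from these ingredients. It also frees the mean-field theorems from the
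$L^2$ assumption. For the scaling limit alone, results without that assumption
were already known \cite{JuR,Xu}.

Sections~\ref{sec.SL} and~\ref{sec.MF} state the scaling limit and the
mean-field limits. Their proofs occupy Sections~\ref{sec.pf1}
and~\ref{sec.pf2}, and use no result of \cite{SX}. The classical facts
(A1)--(A4) that we quote are stated in Appendix~\ref{sec.app}.

\subsection{Notation}

For a Polish space $\mathbb S$, the space $\D(\R_+;\mathbb S)$ of c\`adl\`ag
paths carries the Skorokhod topology, and the space $\mathrm M(\mathbb S)$ of
finite measures carries the weak topology. We write $\nu(g)=\int g\,d\nu$. For
a matrix $F$ of measures on $\R_+$ and a vector-valued function $g$, we put
\[
 F(t):=F([0,t]),\qquad F*g(t):=\int_{[0,t]}F(ds)\,g(t-s),
\]
and we identify a locally integrable function with the measure having that
density. If $b$ and $x$ both have $d$ components, $b\circ x$ means
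$(b_i\circ x_i)_{i\le d}$. For a unit Poisson process $\Pi$ we set
$\wt\Pi(x):=\Pi(x)-x$. Probability spaces are enlarged whenever necessary.

We use twice the following elementary fact about maps from $\R_+$ to a metric
space. If $v_n(t_n)\to v(t)$ whenever $t_n\to t$, then $v$ is continuous and
$v_n\to v$ locally uniformly.

\section{Scaling limits in the multivariate case}\label{sec.SL}

Let $N^n$ be a $d$-variate Hawkes process with parameters $(\mu^n,\phi^n)$ and
compensator $\Lambda^n$. Put $M^n:=N^n-\Lambda^n$ and
$\psi^n:=\sum_{k\ge1}(\phi^n)^{*k}$.

\begin{condition}\label{cond}
For some positive numbers $\beta_n\to0$, the measures
$F^n(dt):=\beta_n\psi^n(t)\,dt$ converge vaguely on $\R_+$, entry by entry, to
a matrix $F$ of locally finite measures without atoms.
\end{condition}

We rescale by setting $\Lambda^{(n)}:=\beta_n^2\Lambda^n$,
$N^{(n)}:=\beta_n^2N^n$ and $M^{(n)}:=\beta_nM^n$.

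\begin{theorem}\label{thm.SL}
Suppose that Condition~\ref{cond} holds and that
$\beta_n\mu^n\to a\in\R_+^d$.
\begin{enumerate}
\item[(1)] The sequence $(\Lambda^{(n)},N^{(n)},M^{(n)})$ is $C$-tight.
\item[(2)] Each limit point $(U,X,Z)$ satisfies $U=X$ a.s., the process $X$ is
non-decreasing, and for some $d$-dimensional Brownian motion $B$,
\begin{equation}\label{eq.limit}
 Z=B\circ X,\qquad X(t)=\int_0^tF(s)\,ds\cdot a+F*Z(t),\quad t\ge0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis of \cite{SX} is vague convergence of $F^n$ together with
$\sup_n\beta_n\|\psi^n_{ij}\|_{L^2[0,T]}<\infty$ for all $i,j,T$. By the
Cauchy--Schwarz inequality, it gives $|F_{ij}(g)|\le C_T\|g\|_{L^2}$ for
continuous $g$ supported in $[0,T]$. Hence $F$ has a density
$f\in L^2_{\rm loc}$, Condition~\ref{cond} holds, and $F*Z=f*Z$. So
Theorem~\ref{thm.SL} contains \cite[Theorem~2.2]{SX}, and the two theorems of
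the next section contain \cite[Theorems~3.1 and~3.2]{SX}.
\end{remark}

\begin{remark}
Although we shall not need it, $Z$ is a local martingale in its own filtration,
with $\langle Z_i,Z_j\rangle=\mathbf 1_{\{i=j\}}X_i$. Indeed, the $M^{(n)}$ are
martingales with uniformly bounded jumps and brackets
$\mathbf 1_{\{i=j\}}N_i^{(n)}$. A weak limit of such martingales is a local
martingale, and the brackets converge jointly with them
\cite[Corollaries~IX.1.19 and~VI.6.29]{JS}.
\end{remark}

\section{Mean-field limits}\label{sec.MF}

From now on in this section, $N^n=(N^n_1,\dots,N^n_n)$ is the $n$-variate
Hawkes process whose components all have intensity
\[
 \lambda^n_0(t)=\frac1n\Big(\mu^n_0+\int_{(0,t)}\varphi^n(t-s)\,d\ol{N^n}(s)\Big),
 \qquad \ol{N^n}:=\sum_{i=1}^nN^n_i ,
\]
where $\mu_0^n\ge0$ and $\varphi^n\in L^1_{\rm loc}(\R_+;\R_+)$. Let
$\Lambda^n_0(t):=\int_0^t\lambda^n_0(s)\,ds$. The total count $\ol{N^n}$ is a
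univariate Hawkes process with parameters $(\mu^n_0,\varphi^n)$ and compensator
$n\Lambda^n_0$. We rescale it as in Section~\ref{sec.SL} and denote the result
by $(\ol{\Lambda^{(n)}},\ol{N^{(n)}},\ol{M^{(n)}})$. With
$\zeta_n:=n\beta_n^2$, the rescaled particles and their empirical measure are
\[
 N^{(n)}_i:=\zeta_nN^n_i,\qquad
 M^{(n)}_i:=\sqrt{\zeta_n}\,(N^n_i-\Lambda^n_0),\qquad
 P^{(n)}(t):=\frac1n\sum_{i=1}^n\delta_{(N^{(n)}_i(t),\,M^{(n)}_i(t))}.
\]

To describe the limits, take a Brownian motion $W$ and a unit Poisson process
$\Pi$, and define the L\'evy processes
\begin{equation}\label{eq.L}
 L^\zeta(x):=\begin{cases}
 \big(x,\,W(x)\big),&\zeta=0,\\[2pt]
 \big(\zeta\,\Pi(x/\zeta),\,\sqrt\zeta\,\wt\Pi(x/\zeta)\big),&0<\zeta<\infty,\\[2pt]
 (0,0),&\zeta=\infty .
 \end{cases}
\end{equation}
Let $Q^\zeta$ be the law of $L^\zeta$ on $\D(\R_+;\R_+\times\R)$. For any
measure $R$ on this path space, $R_x$ denotes its marginal at time $x$.

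\begin{theorem}\label{thm.MF}
Suppose that the kernels $\varphi^n$ satisfy Condition~\ref{cond} with $d=1$,
and that $\beta_n\mu^n_0\to a>0$. For every $K\ge1$, the processes
\[
 V^n:=\big(\ol{\Lambda^{(n)}},\ol{N^{(n)}},\ol{M^{(n)}},
 N^{(n)}_1,M^{(n)}_1,\dots,N^{(n)}_K,M^{(n)}_K\big),\quad n\ge K,
\]
are tight in $\D(\R_+;\R^{3+2K})$. Let
$V=(\ol U,\ol X,\ol Z,X_1,Z_1,\dots,X_K,Z_K)$ be their limit along a
subsequence $\{n_k\}$. If $F\ne0$, then $\zeta:=\lim_k\zeta_{n_k}$ exists in
$[0,\infty]$; if $F=0$, then $V=0$ and $\zeta$ may be chosen arbitrarily. The
triple $(\ol U,\ol X,\ol Z)$ satisfies Theorem~\ref{thm.SL}(2) with a Brownian
motion $B$, and
\[
 (X_i,Z_i)=L_i\circ\ol X,\quad 1\le i\le K,
\]
where $L_1,\dots,L_K$ are i.i.d.\ with law $Q^\zeta$ and independent of
$(\ol X,\ol Z,B)$. Explicitly:
\begin{enumerate}
\item[(1)] if $\zeta=0$, then $X_i=\ol X$ and $Z_i=W_i\circ\ol X$, with
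Brownian motions $W_i$;
\item[(2)] if $0<\zeta<\infty$, then $X_i=\zeta\,\Pi_i(\ol X/\zeta)$ and
$Z_i=\sqrt\zeta\,\wt\Pi_i(\ol X/\zeta)$, with unit Poisson processes $\Pi_i$;
\item[(3)] if $\zeta=\infty$, then $X_i=Z_i=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.EM}
In the setting of Theorem~\ref{thm.MF}, and jointly with $V^{n_k}\dto V$,
\[
 P^{(n_k)}\dto\big(Q^\zeta_{\ol X(t)}\big)_{t\ge0}
 \quad\text{in }\D\big(\R_+;\mathrm M(\R_+\times\R)\big).
\]
The limit has continuous paths. Its value at time $t$ is the product of
$\delta_{\ol X(t)}$ and the centered Gaussian law of variance $\ol X(t)$ if
$\zeta=0$. It is the law of $(\zeta\Pi(x),\sqrt\zeta\,\wt\Pi(x))$, taken at
$x=\ol X(t)/\zeta$, if $0<\zeta<\infty$, and it is $\delta_{(0,0)}$ if
$\zeta=\infty$.
\end{theorem}

The two empirical measures studied in \cite{SX} are the marginals of
$P^{(n)}$, so they converge jointly to the marginals of this limit.

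\section{Proof of Theorem~\ref{thm.SL}}\label{sec.pf1}

\subsection{The equation of the clock}

Let $\ell(t):=t\mu^n$. Integrating \eqref{eq.intensity} gives
$\Lambda^n=\ell+\phi^n*N^n$, that is, $N^n=\ell+M^n+\phi^n*N^n$. Convolving
with $\psi^n$ and using $\psi^n*\phi^n=\psi^n-\phi^n$, we get
$\phi^n*N^n=\psi^n*(\ell+M^n)$. Thus, with $h_n(t):=t\beta_n\mu^n$,
\begin{equation}\label{eq.volterra}
 \Lambda^{(n)}=\beta_nh_n+F^n*\big(h_n+M^{(n)}\big).
\end{equation}
Note that $h_n\to h$ locally uniformly, where $h(t):=ta$. By (A1) the process
$M^{(n)}$ is a centered martingale, so for each $t$,
\begin{equation}\label{eq.mean}
 \E\big[\Lambda^{(n)}(t)\big]=\beta_nh_n(t)+F^n*h_n(t)
 \quad\text{is bounded in }n .
\end{equation}

We may assume that all compensators are unbounded. This is automatic when all
$\mu^n_i$ are positive. Otherwise, add to each $N^n_i$ an independent unit
Poisson process started at time $n$. This affects no limit and preserves
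\eqref{eq.volterra} on $[0,n]$, which is all that we use. By (A2) we then have
$N^n=\Pi^n\circ\Lambda^n$, where the components of $\Pi^n$ are independent unit
Poisson processes. Setting $B^n(x):=\beta_n\wt\Pi^n(x/\beta_n^2)$, we obtain
\begin{equation}\label{eq.tc}
 M^{(n)}=B^n\circ\Lambda^{(n)},\qquad N^{(n)}=\Lambda^{(n)}+\beta_nM^{(n)} .
\end{equation}
By Donsker's theorem, $B^n$ converges weakly to a $d$-dimensional Brownian
motion.

\subsection{Tightness and characterization}

The main step is deterministic.

\begin{lemma}\label{lem.det}
Let $b_n\in\D(\R_+;\R^d)$ converge locally uniformly to a continuous function
$b$. Let $x_n:\R_+\to\R_+^d$ be continuous and non-decreasing, with
\[
 x_n=\beta_nh_n+F^n*(h_n+b_n\circ x_n)\quad\text{on }[0,n].
\]
If $x_n(q)$ has a finite limit for each $q\in\Q_+$, then $x_n$ converges
locally uniformly to a continuous solution of $x=F*(h+b\circ x)$.
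\end{lemma}

\begin{proof}
The function $x:=\limsup_nx_n$ is finite and non-decreasing. Let $J$ be the
countable set formed by $0$ and the discontinuity points of $x$. Squeezing
between rationals shows that $x_n(s_n)\to x(s)$ whenever $s_n\to s\notin J$.
Put $g_n:=h_n+b_n\circ x_n$ and $g:=h+b\circ x$, both extended by zero to
negative times. The $g_n$ are uniformly bounded on compact sets, and
$g_n(s_n)\to g(s)$ whenever $s_n\to s\in\R\setminus J$.

Now let $t_n\to t<T$. Since $F$ has no atoms, $F^n\to F$ weakly on $[0,T]$ and
$F$ does not charge the countable set $t-J$. Applying (A3) entry by entry, we
find for large $n$ that
\[
 x_n(t_n)=\beta_nh_n(t_n)+\int_{[0,T]}F^n(ds)\,g_n(t_n-s)
 \longrightarrow F*g(t).
\]
The choice $t_n=t$ gives $x=F*g$. As the sequence $t_n\to t$ was arbitrary, $x$
is continuous and the convergence is locally uniform.
\end{proof}

\begin{proposition}\label{prop.S}
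Every subsequence has a further subsequence along which
\[
 S_n:=\big(\Lambda^{(n)},N^{(n)},M^{(n)},B^n\big)\dto(X,X,Z,B),
\]
where the limit is continuous, $X$ is non-decreasing, $B$ is a Brownian motion
and \eqref{eq.limit} holds.
\end{proposition}

\begin{proof}
By \eqref{eq.mean}, the pairs $\big(B^n,(\Lambda^{(n)}(q))_{q\in\Q_+}\big)$ are
tight in the Polish space $\D(\R_+;\R^d)\times(\R_+^d)^{\Q_+}$. Each pair
determines $S_n$ measurably, by the continuity of $\Lambda^{(n)}$ and
\eqref{eq.tc}. Passing to a subsequence and using Skorokhod's representation,
we may suppose that the pairs converge almost surely. In particular $B^n$
converges locally uniformly to a Brownian motion $B$.

By \eqref{eq.volterra} and \eqref{eq.tc}, Lemma~\ref{lem.det} applies to almost
every path. Hence $\Lambda^{(n)}\to X$ locally uniformly, where $X$ is
continuous and non-decreasing and $X=F*(h+B\circ X)$. Then \eqref{eq.tc} gives
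$M^{(n)}\to Z:=B\circ X$ and $N^{(n)}\to X$ locally uniformly. Finally,
$F*h(t)=\int_0^tF(s)\,ds\cdot a$ by Fubini's theorem.
\end{proof}

Part (1) of Theorem~\ref{thm.SL} follows by Prohorov's theorem. Every limit
point has the law of one of the triples $(X,X,Z)$ just obtained, and this is
part~(2). \qed

\section{Proofs of Theorems~\ref{thm.MF} and~\ref{thm.EM}}\label{sec.pf2}

\subsection{The particles on their common clock}

We discard finitely many $n$, so that $\mu^n_0>0$. The clock $\Lambda^n_0$ is
then continuous, strictly increasing and unbounded. By (A2), the processes
$\Pi^n_i:=N^n_i\circ(\Lambda^n_0)^{-1}$, $1\le i\le n$, are independent unit
Poisson processes. Define $L^n_i$ by \eqref{eq.L} with $\zeta=\zeta_n$ and
$\Pi=\Pi^n_i$, and let $R^n:=\frac1n\sum_{i=1}^n\delta_{L^n_i}$. Since
$\ol{\Lambda^{(n)}}=\zeta_n\Lambda^n_0$, we have the exact identities
\begin{equation}\label{eq.key}
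 \big(N^{(n)}_i,M^{(n)}_i\big)=L^n_i\circ\ol{\Lambda^{(n)}},\qquad
 P^{(n)}(t)=R^n_{\ol{\Lambda^{(n)}}(t)} .
\end{equation}

Let $S_n$ be the process of Proposition~\ref{prop.S} built from the univariate
Hawkes process $\ol{N^n}$. Both $S_n$ and $\Lambda^n_0$ are functions of
$\ol{N^n}$. A permutation of the particles therefore leaves $S_n$ unchanged and
permutes the $L^n_i$. By uniqueness in law (A1), it also preserves the law of
$N^n$. Consequently,
\begin{equation}\label{eq.sym}
 \big(S_n,L^n_{\sigma(1)},\dots,L^n_{\sigma(n)}\big)\overset{\rm d}{=}
 \big(S_n,L^n_1,\dots,L^n_n\big)\quad\text{for every permutation }\sigma .
\end{equation}

\begin{lemma}\label{lem.sym}
Suppose that $\zeta_n\to\zeta\in[0,\infty]$ and $S_n\dto S$ along a
subsequence. Then, along that subsequence and in the product topology,
\[
 \big(S_n,L^n_1,\dots,L^n_K,R^n\big)\dto\big(S,L_1,\dots,L_K,Q^\zeta\big),
\]
where $L_1,\dots,L_K$ are i.i.d.\ with law $Q^\zeta$ and independent of $S$.
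\end{lemma}

\begin{proof}
We first check that the common law $Q^{\zeta_n}$ of the $L^n_i$ converges to
$Q^\zeta$. For $0<\zeta<\infty$, the processes \eqref{eq.L} converge path by
path, since only the scales of time and space vary. For $\zeta=0$, the second
coordinate obeys Donsker's theorem, and the first equals $x$ plus
$\sqrt{\zeta_n}$ times the second. For $\zeta=\infty$, the path is
$(0,-x/\sqrt{\zeta_n})$ on $[0,T]$ with probability $e^{-T/\zeta_n}\to1$.

Let $g$ be a bounded continuous function of $K$ paths, let
$m:=\lfloor n/K\rfloor$, and average $g$ over disjoint blocks:
\[
 \bar g_n:=\frac1m\sum_{j=0}^{m-1}g\big(L^n_{jK+1},\dots,L^n_{jK+K}\big).
\]
The summands are i.i.d., so $\bar g_n$ has variance at most
$\|g\|_\infty^2/m$. Its mean tends to $c:=(Q^\zeta)^{\otimes K}(g)$, and hence
$\bar g_n\to c$ in $L^2$. For bounded continuous $G$, the symmetry
\eqref{eq.sym} now gives
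\[
 \E\big[G(S_n)\,g(L^n_1,\dots,L^n_K)\big]=\E\big[G(S_n)\,\bar g_n\big]
 \longrightarrow c\,\E[G(S)] .
\]
This proves the joint convergence of all the components but the last. For
$K=1$ we have $\bar g_n=R^n(g)$. So $R^n$ converges in probability to the
constant $Q^\zeta$, and may be appended.
\end{proof}

\subsection{Return to the original time scale}

The limit clock is not known to be strictly increasing, and the paths $L_i$ may
jump. The following lemma allows for both.

\begin{lemma}\label{lem.comp}
Let $y_n\to y$ in $\D(\R_+;\R^p)$, and let $x_n:\R_+\to\R_+$ be continuous
non-decreasing functions converging locally uniformly to $x$. If $y$ is
continuous at $x(q)$ for all $q\in\Q_+$, then $y_n\circ x_n\to y\circ x$ in
$\D(\R_+;\R^p)$.
\end{lemma}

\begin{proof}
We claim that $(y\circ x)(t-)=y(x(t)-)$ for every $t$. This is clear if $y$ is
continuous at $x(t)$. If it is not, then $x(t)\ne x(q)$ for every rational $q$.
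Hence $t>0$ and $x(s)<x(t)$ for all $s<t$, and the claim holds again.

Let $s_n,t_n\to t$. Then $x_n(s_n)$ and $x_n(t_n)$ tend to $x(t)$, and $x_n$
preserves order. By the claim, the three conditions in (A4) for $y_n\circ x_n$
at $(s_n,t_n,t)$ follow from the same conditions for $y_n$ at
$(x_n(s_n),x_n(t_n),x(t))$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.MF} and~\ref{thm.EM}]
From any subsequence, Proposition~\ref{prop.S} lets us extract one along which
$S_n\dto(\ol X,\ol X,\ol Z,B)$ and $\zeta_n\to\zeta\in[0,\infty]$. By
Skorokhod's representation we may suppose that the convergence in
Lemma~\ref{lem.sym} is almost sure, with $V^n$ and $P^{(n)}$ recovered through
\eqref{eq.key}. Then $\ol{\Lambda^{(n)}}\to\ol X$ locally uniformly.

\smallskip
\textit{\textbf{Tagged particles.}}
The processes $L_1,\dots,L_K,\ol X$ are independent, and the $L_i$ have no
fixed discontinuity. So, almost surely, no two of the $L_i$ jump together, and
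each is continuous at $\ol X(q)$ for all $q\in\Q_+$. By (A4),
$(L^n_i)_{i\le K}\to(L_i)_{i\le K}$ in $\D(\R_+;\R^{2K})$. Now \eqref{eq.key},
Lemma~\ref{lem.comp} and the continuity of $(\ol X,\ol Z)$ yield
\begin{equation}\label{eq.V}
 V^n\to\big(\ol X,\ol X,\ol Z,L_1\circ\ol X,\dots,L_K\circ\ol X\big)
 \quad\text{in }\D(\R_+;\R^{3+2K}).
\end{equation}

\textit{\textbf{Empirical measures.}}
Fix an outcome for which the convergence holds, and let $t_n\to t$. Then
$x_n:=\ol{\Lambda^{(n)}}(t_n)\to x:=\ol X(t)$. Under $Q^\zeta$, almost every
path $y$ is continuous at $x$, and for such a path $y_n\to y$ implies
$y_n(x_n)\to y(x)$. Since $R^n\to Q^\zeta$, it follows from (A3) that
$P^{(n)}(t_n)=R^n_{x_n}\to Q^\zeta_x$. Thus $t\mapsto Q^\zeta_{\ol X(t)}$ is
continuous, and it is the locally uniform limit of $P^{(n)}$.

\smallskip
\textit{\textbf{Conclusion.}}
By \eqref{eq.V} and Prohorov's theorem, $\{V^n\}$ is tight. Suppose that
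$V^{n_k}\dto V$. The extraction above shows that, for every accumulation point
$\zeta$ of $\{\zeta_{n_k}\}$, the process $V$ has a representation as in
\eqref{eq.V}. If $F=0$, then $\ol X=0$ by \eqref{eq.limit}, and $V=0$. If
$F\ne0$, then \eqref{eq.limit} and $a>0$ rule out $\ol X\equiv0$, and the law
of $X_1$ determines $\zeta$. Indeed, $X_1$ is continuous and nonzero when
$\zeta=0$, and it vanishes when $\zeta=\infty$. In the remaining case it jumps
with positive probability, and all its jumps have size $\zeta$. Hence
$\zeta_{n_k}$ converges, and Theorem~\ref{thm.MF} is proved.

Finally, every subsequence of $(V^{n_k},P^{(n_k)})$ has a further subsequence
converging in law to $\big(V,(Q^\zeta_{\ol X(t)})_{t\ge0}\big)$. The law of
this limit does not depend on the subsequence, which proves
Theorem~\ref{thm.EM}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AJ} E.~Abi Jaber. Weak existence and uniqueness for affine stochastic
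Volterra equations with $L^1$-kernels. \emph{Bernoulli} 27 (2021), 1583--1615.

\bibitem{AAS} E.~Abi Jaber, E.~Attal and A.~S{\o}jmark. Volterra clocks and
their pure-jump limits: hitting times of curved boundaries. arXiv:2605.29073,
2026.

\bibitem{BDHM} E.~Bacry, S.~Delattre, M.~Hoffmann and J.-F.~Muzy. Some limit
theorems for Hawkes processes and application to financial statistics.
\emph{Stochastic Process. Appl.} 123 (2013), 2475--2499.

\bibitem{BN} T.~C.~Brown and M.~G.~Nair. A simple proof of the multivariate
random time change theorem for point processes. \emph{J. Appl. Probab.} 25
(1988), 210--214.

\bibitem{CPU} M.~E.~Caballero, J.~L.~P\'erez Garmendia and G.~Uribe Bravo. A
Lamperti-type representation of continuous-state branching processes with
immigration. \emph{Ann. Probab.} 41 (2013), 1585--1627.

\bibitem{DFH} S.~Delattre, N.~Fournier and M.~Hoffmann. Hawkes processes on
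large networks. \emph{Ann. Appl. Probab.} 26 (2016), 216--261.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes:
Characterization and Convergence}. Wiley, 1986.

\bibitem{Hawkes} A.~G.~Hawkes. Spectra of some self-exciting and mutually
exciting point processes. \emph{Biometrika} 58 (1971), 83--90.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic
Processes}, 2nd ed. Springer, 2003.

\bibitem{JR15} T.~Jaisson and M.~Rosenbaum. Limit theorems for nearly unstable
Hawkes processes. \emph{Ann. Appl. Probab.} 25 (2015), 600--631.

\bibitem{JR16} T.~Jaisson and M.~Rosenbaum. Rough fractional diffusions as
scaling limits of nearly unstable heavy tailed Hawkes processes. \emph{Ann.
Appl. Probab.} 26 (2016), 2860--2882.

\bibitem{JuR} P.~Jusselin and M.~Rosenbaum. No-arbitrage implies power-law
market impact and rough volatility. \emph{Math. Finance} 30 (2020), 1309--1336.

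\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed.
Springer, 2002.

\bibitem{Meyer} P.-A.~Meyer. D\'emonstration simplifi\'ee d'un th\'eor\`eme de
Knight. In \emph{S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191,
191--195. Springer, 1971.

\bibitem{PRS} P.~Pfaffelhuber, S.~Rotter and J.~Stiefel. Mean-field limits for
non-linear Hawkes processes with excitation and inhibition. \emph{Stochastic
Process. Appl.} 153 (2022), 57--78.

\bibitem{Sznitman} A.-S.~Sznitman. Topics in propagation of chaos. In
\emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in
Math. 1464, 165--251. Springer, 1991.

\bibitem{SX} G.~Szymanski and W.~Xu. Mean-field limits for nearly unstable
Hawkes processes. arXiv:2501.11648, 2025.

\bibitem{Whitt} W.~Whitt. Some useful functions for functional limit theorems.
\emph{Math. Oper. Res.} 5 (1980), 67--85.

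\bibitem{Xu} W.~Xu. Scaling limit theorems for multivariate Hawkes processes
and stochastic Volterra equations with measure kernel. arXiv:2412.14459, 2024.

\end{thebibliography}

\appendix

\section{Summary of classical results}\label{sec.app}

Besides the theorems of Donsker, Prohorov and Skorokhod, the proofs quote the
following four facts.

\begin{enumerate}
\item[(A1)] \textit{Well-posedness} \cite[Section~2]{DFH}. For $\mu\in\R_+^d$
and $\phi\in L^1_{\rm loc}(\R_+;\R_+^{d\times d})$, the Hawkes process exists,
is unique in law, and satisfies $\E[N_i(t)]<\infty$ for all $i$ and $t$.

\item[(A2)] \textit{Time change} \cite{Meyer,BN}. Let $N_1,\dots,N_d$ be
counting processes without common jumps. Suppose that their compensators
$\Lambda_i$ in a common filtration are continuous and tend to infinity. Then
the processes $\Pi_i(x):=N_i\big(\inf\{t:\Lambda_i(t)>x\}\big)$ are independent
unit Poisson processes, and $N_i=\Pi_i\circ\Lambda_i$.

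\item[(A3)] \textit{Continuous mapping} \cite[Theorem~4.27]{Kal}. Let
$\nu_n\to\nu$ weakly in $\mathrm M(\mathbb S)$, and let $u_n,u$ be measurable
maps from $\mathbb S$ to a metric space. Suppose that, for every $s$ outside a
$\nu$-null set, $s_n\to s$ implies $u_n(s_n)\to u(s)$. Then
$\nu_n\circ u_n^{-1}\to\nu\circ u^{-1}$ weakly. In particular,
$\nu_n(u_n)\to\nu(u)$ if the maps are real-valued and uniformly bounded. (The
cited statement is for probability measures. One normalizes if $\nu\ne0$, and
the case $\nu=0$ is trivial.)

\item[(A4)] \textit{Skorokhod convergence} \cite[Proposition~3.6.5]{EK}. With
the convention $y(0-)=y(0)$, we have $y_n\to y$ in $\D(\R_+;\R^p)$ if and only
if, whenever $s_n\to t$ and $t_n\to t$ in $\R_+$:
\begin{enumerate}
\item[(a)] $\min\{|y_n(t_n)-y(t)|,\,|y_n(t_n)-y(t-)|\}\to0$;
\item[(b)] if $y_n(t_n)\to y(t)$ and $s_n\ge t_n$, then $y_n(s_n)\to y(t)$;
\item[(c)] if $y_n(t_n)\to y(t-)$ and $s_n\le t_n$, then $y_n(s_n)\to y(t-)$.
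\end{enumerate}
In particular, $y_n(t_n)\to y(t)$ when $y$ is continuous at $t$. It follows
that finitely many convergent sequences converge jointly if no two of their
limits have a common discontinuity.
\end{enumerate}

\end{document}
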